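\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\int_0^T\!\!\int_\Omega}
\numberwithin{equation}{section}

\begin{document}

\title{On the existence of solutions to a non-isothermal Cahn-Hilliard model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorems of A.~Marveggio and G.~Schimperna for a non-isothermal Cahn-Hilliard system arising from a microforce balance. Both entropy and weak solutions are obtained, for the same data and exponents and in the same regularity classes. A Poincar\'e inequality weighted by the temperature closes the main a priori estimate, and two algebraic identities give strong convergence for all the heat flux laws at once. The original argument is formal at the level of the approximation. Ours is carried out on a backward Euler scheme, whose solvability is also proved.
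\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35K41; 35K55; 80A22; 74A15.

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded and connected open set, and let $T>0$. We consider in $\Omega_T=\Omega\times(0,T)$ the system
\begin{align}
&u_t=\Delta\chi,\label{eq1}\\
&\chi\theta=-\Delta u-\lambda\theta+f(u),\label{eq2}\\
&Q(\theta)_t+\theta(\chi+\lambda)\Delta\chi+\operatorname{div}\Big(k(\theta)\nabla\frac1\theta\Big)=0,\label{eq3}
\end{align}
which describes phase separation in a heat conducting binary mixture. The unknowns are the order parameter $u$, the absolute temperature $\theta$, and the ratio $\chi$ of the chemical potential to the temperature. The constant $\lambda$ accounts for the latent heat, and
\begin{equation}\label{const}
f=F',\qquad F(u)=\frac14(u^2-1)^2,\qquad Q(\theta)=\frac{c_V}2\theta^2,\qquad k(\theta)=k_0+k_1\theta^\beta .
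\end{equation}

Systems of this type were derived by Miranville and Schimperna \cite{MiS}, who used Gurtin's balance of microforces \cite{Gu} to extend the models of Alt and Paw\l ow \cite{AP}; see \cite{GGKT} for a recent comparison of temperature-dependent Cahn-Hilliard equations. The existence theory for \eqref{eq1}--\eqref{eq3} is due to Marveggio and Schimperna \cite{MaS}. Their theorems provide ``entropy solutions'' for $\beta\in[0,2)$ and ``weak solutions'' for $\beta\in(\frac53,2)$. Their proof, the only one known to us, consists of formal a priori estimates followed by a weak sequential stability argument. A regularization is proposed in \cite[Sec.~6]{MaS}, but approximate solutions are not constructed.

Our aim is to prove both theorems in a simpler way, including the construction. Set $w=\chi+\lambda$. The simplification comes from three observations.

First, the total entropy increases, so that $\io\theta$ stays away from zero. Hence the mean value in the Poincar\'e inequality can be replaced by a mean with weight $\theta$. Since $\io\theta w=\io f(u)$, the energy and entropy balances alone bound $w$ in $L^2(0,T;H^1(\Omega))$. The ``key estimate'' of \cite{MaS} then closes by one application of H\"older's inequality. The auxiliary estimates used there for $\Delta u$, for the mean of $\chi$ and for $u^4/\theta$ are no longer needed, nor is Gronwall's lemma.

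Second, the strong convergence of $\theta$ and $w$ follows from compactness in $L^2(0,T;H^1(\Omega)')$ through the identities \eqref{id1}--\eqref{id2} below. This replaces the separate treatment of $\beta<1$, $\beta=1$ and $\beta>1$, with a different time derivative estimate in each case.

Third, the function $(\theta,\mu)\mapsto\mu^2/\theta$ is convex, and for this reason the key estimate holds for the backward Euler scheme. Thus the estimates can be performed directly on the discrete solutions, and no regularizing term is added to the equations.

We use no result of \cite{MaS}, but we borrow from that paper the multipliers of the key estimate, the interpolation leading to \eqref{w3}, and the use of a small negative power of the temperature as a test function (in the spirit of \cite{BG}). Weighted Poincar\'e inequalities are familiar from the theory of compressible fluids \cite{Fe}, compactness by monotonicity goes back to \cite{AL}, and the splitting of $f$ in our scheme is that of \cite{ES,Ey}. For other non-isothermal phase-field systems, solutions were constructed by time discretization in \cite{HKRR}, and by a fully discrete scheme and a degree argument in \cite{BF}.

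The plan is the following. Sections~\ref{sec:set} and~\ref{sec:res} describe the problem and state the theorems. In Section~\ref{sec:est} we introduce the scheme and estimate its solutions, and in Section~\ref{sec:lim} we let the time step vanish. The solvability of a single step is proved in Section~\ref{sec:step}.

\section{Setting of the problem}\label{sec:set}

\subsection{Boundary and initial conditions}

Denoting by $\partial_\nu$ the outer normal derivative, we prescribe
\[
\partial_\nu u=\partial_\nu\chi=k(\theta)\partial_\nu\frac1\theta=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,\quad\theta(0)=\theta_0 .
\]
Accordingly, we set
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{v\in H^2(\Omega):\partial_\nu v=0\},
\]
and $\Delta:V\to V'$ always denotes the Neumann Laplacian, $\langle\Delta v,z\rangle=-\io\nabla v\cdot\nabla z$. We write $\|\cdot\|$ for the norm of $H$, $\|\cdot\|_q$ for that of $L^q(\Omega)$, and $L^q(X)$ for $L^q(0,T;X)$. Recall that $V\subset L^6(\Omega)$, that $W\subset C(\bar\Omega)$ compactly, and that $W$ is stable under products and under composition with smooth functions. By elliptic regularity we mean the estimate $\|v\|_{W^{2,q}(\Omega)}\le c(\|\Delta v\|_q+\|v\|_q)$ for $v\in W$ and $q\in\{\frac43,2\}$.

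\subsection{Balance laws}

In terms of $w=\chi+\lambda$ and $K(s)=\int_1^sk(r)r^{-2}\,{\rm d}r$, the system reads
\begin{equation}\label{sys}
u_t=\Delta w,\qquad\theta w=-\Delta u+f(u),\qquad Q(\theta)_t+\theta w\Delta w=\Delta K(\theta).
\end{equation}
Its smooth solutions conserve the energy
\[
E(u,\theta)=\io\Big(\frac12|\nabla u|^2+F(u)+Q(\theta)\Big).
\]
To express the balance of entropy, we introduce the positive quantities
\begin{equation}\label{gp}
g(\theta)=\frac{k_0}{2\theta^2}+\frac{k_1}{(2-\beta)\theta^{2-\beta}},\qquad p=\frac{w^2}2+g(\theta).
\end{equation}
Since $-\nabla K(\theta)=k(\theta)\nabla\frac1\theta=\theta\nabla g(\theta)$, any $w,\theta\in W$ with $\min\theta>0$ satisfy
\begin{equation}\label{chain}
w\Delta w-\frac1\theta\Delta K(\theta)=\Delta p-|\nabla w|^2-k(\theta)\Big|\nabla\frac1\theta\Big|^2 .
\end{equation}
Hence the last equation in \eqref{sys}, divided by $\theta$, becomes the entropy balance $c_V\theta_t+\Delta p=|\nabla w|^2+k(\theta)|\nabla\frac1\theta|^2$.

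\section{Main results}\label{sec:res}

\subsection{Assumptions on coefficients and data}\label{sub:hp}

As in \cite{MaS}, we assume \eqref{const} with $c_V,k_0,k_1,\lambda>0$ and $\beta\in[0,2)$, together with
\begin{equation}\label{data}
u_0\in V,\quad\theta_0\in H,\quad\theta_0>0\text{ a.e.},\quad\frac1{\theta_0}\in L^1(\Omega),\quad\frac{f(u_0)-\Delta u_0}{\theta_0^{1/2}}\in H .
\end{equation}
The last condition means that there is a function $w_0$ such that
\begin{equation}\label{w0}
\theta_0w_0^2\in L^1(\Omega),\qquad\theta_0w_0=-\Delta u_0+f(u_0)\ \text{ in }V'.
\end{equation}
Note that $\theta_0w_0=\theta_0^{1/2}(\theta_0^{1/2}w_0)\in L^{4/3}(\Omega)\subset V'$.

\begin{osse}\rm
Condition \eqref{w0} includes $\partial_\nu u_0=0$. This is left implicit in \cite{MaS}, but it is necessary for the theorems below. Indeed, any $u$ in the class \eqref{class} is weakly continuous with values in $W^{2,4/3}(\Omega)$, so its boundary condition also holds at $t=0$.
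\end{osse}

\subsection{Entropy and weak formulations}

The following two notions are those of \cite{MaS}, written with $w=\chi+\lambda$.

\begin{defin}
A triple $(u,\chi,\theta)$ is an \emph{entropy solution} if $u(0)=u_0$, if for a.e.\ $t\in(0,T)$ we have $u(t),\chi(t)\in W$ and \eqref{eq1}--\eqref{eq2} hold in $H$, and if
\begin{multline}\label{entr}
\iq c_V\theta\zeta_t+\iq\Big(\nabla\frac{w^2}2+\frac{k(\theta)}\theta\nabla\frac1\theta\Big)\cdot\nabla\zeta\\
\le-\iq\Big(|\nabla w|^2+k(\theta)\Big|\nabla\frac1\theta\Big|^2\Big)\zeta-\io c_V\theta_0\zeta(0)
\end{multline}
for all nonnegative $\zeta\in C^\infty(\bar\Omega\times[0,T])$ with $\zeta(T)=0$.
\end{defin}

\begin{defin}
A \emph{weak solution} is defined in the same way, with \eqref{entr} replaced by the requirement that, for all $\xi\in C^\infty(\bar\Omega\times[0,T])$,
\begin{multline}\label{heat}
\iq Q(\theta)\xi_t+\io Q(\theta_0)\xi(0)-\io Q(\theta(T))\xi(T)\\
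-\iq\theta w\Delta w\,\xi+\iq k(\theta)\nabla\frac1\theta\cdot\nabla\xi=0 .
\end{multline}
\end{defin}

\subsection{Main existence theorems}

\begin{teor}[Entropy solutions]\label{th1}
Let the hypotheses of Subsection~\ref{sub:hp} hold. Then there is an entropy solution such that
\begin{equation}\label{class}
\begin{aligned}
&u\in H^1(0,T;H)\cap L^\infty(W^{2,4/3}(\Omega))\cap L^3(W),\\
&\chi\in L^2(W),\qquad\chi^2\in L^2(V),\\
&\theta\in L^\infty(H),\qquad\theta>0\text{ a.e.\ in }\Omega_T,\qquad\log\theta\in L^2(H),\\
&\theta^{-1},\ \theta^{-2},\ \theta^{\beta-2}\in L^2(V).
\end{aligned}
\end{equation}
\end{teor}

\begin{teor}[Weak solutions]\label{th2}
If in addition $\beta\in(\frac53,2)$, the solution in Theorem~\ref{th1} can be chosen to be a weak solution as well, with
\[
\theta\in L^q(\Omega_T)\quad\text{for all }1\le q<\frac{3\beta+1}3 .
\]
Moreover, $t\mapsto Q(\theta(t))$ is weakly continuous from $[0,T]$ to $L^1(\Omega)$.
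\end{teor}

The last assertion gives a meaning to $\theta(T)$ in \eqref{heat}. In the proofs we take $c_V=1$. This is no restriction: passing to the variables $c_V^{1/2}\theta$, $c_V^{-1/2}w$ and $c_V^{1/2}t$ turns \eqref{sys}, \eqref{entr} and \eqref{heat} into the same relations with $c_V=1$ and new values of $k_1$ and $T$.

\section{A priori estimates}\label{sec:est}

Let $\tau=T/N$ with $N\in\mathbb N$, and write $\delta z^n=(z^n-z^{n-1})/\tau$. For $n=1,\dots,N$ we consider the scheme
\begin{align}
&\delta u^n=\Delta w^n,\label{d1}\\
&\theta^nw^n=-\Delta u^n+(u^n)^3-u^{n-1},\label{d2}\\
&\delta Q(\theta^n)+\theta^nw^n\delta u^n=\Delta K(\theta^n).\label{d3}
\end{align}

\begin{prop}\label{step}
If $u^{n-1}\in V\cap L^\infty(\Omega)$, $\theta^{n-1}\in L^\infty(\Omega)$ and $\theta^{n-1}>0$ a.e., then \eqref{d1}--\eqref{d3} has a solution $(u^n,w^n,\theta^n)\in W^3$ with $\min\theta^n>0$.
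\end{prop}

The proof is given in Section~\ref{sec:step}. We start the iteration from the truncated data
\[
u^{-1}=u^0=\max\{-M,\min\{u_0,M\}\},\qquad\theta^0=\min\{\theta_0,M\},\qquad w^0=w_0 .
\]
As $M\to\infty$, we have $u^0\to u_0$ in $V$, $\theta^0\to\theta_0$ in $H$, and $\theta^0w^0\to\theta_0w_0$ in $L^{4/3}(\Omega)$. By \eqref{w0}, we can therefore fix $M\ge N$ so large that
\begin{equation}\label{res}
\|\theta^0w^0+\Delta u^0-(u^0)^3+u^{-1}\|_{V'}\le\tau .
\end{equation}

\paragraph{Notation.} We denote by $z_\tau$ and $\delta z_\tau$ the functions equal to $z^n$ and $\delta z^n$ on $((n-1)\tau,n\tau]$, $n=1,\dots,N$. In Sections~\ref{sec:est} and~\ref{sec:lim}, all bounds and all constants $c>0$ are independent of $n$ and $\tau$.

\subsection{Energy and entropy estimates}

Integrate \eqref{d3} over $\Omega$ and insert \eqref{d2}. Since $\frac12|\nabla u|^2+\frac14u^4$ is convex and $-\frac12u^2$ is concave, we find
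\begin{equation}\label{den}
E(u^n,\theta^n)\le E(u^{n-1},\theta^{n-1}).
\end{equation}
Next, divide \eqref{d3} by $\theta^n$ and use \eqref{d1} and \eqref{chain}. With $p^n$ as in \eqref{gp}, this gives
\begin{equation}\label{dent}
\delta\theta^n+\Delta p^n=\sigma^n:=|\nabla w^n|^2+k(\theta^n)\Big|\nabla\frac1{\theta^n}\Big|^2+\frac{(\theta^n-\theta^{n-1})^2}{2\tau\theta^n},
\end{equation}
and in particular
\begin{equation}\label{dmass}
\io\theta^n=\io\theta^{n-1}+\tau\io\sigma^n .
\end{equation}
As $E(u^0,\theta^0)\le E(u_0,\theta_0)$ and $\sigma^n\ge0$, it follows that
\begin{equation}\label{basic}
\|u^n\|_V+\|\theta^n\|+\iq\sigma_\tau\le c,\qquad\io\theta^n\ge\io\min\{\theta_0,1\}>0 .
\end{equation}
The lower bound is exploited through the following inequality.

\begin{lemm}\label{poi}
Let $R>0$, and let $\theta\in H$ satisfy $\|\theta\|\le R$ and $\io\theta\ge1/R$. Then
\[
\|v\|_V\le c(R,\Omega)\Big(\|\nabla v\|+\Big|\io\theta v\Big|\Big)\qquad\text{for all }v\in V.
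\]
\end{lemm}

\begin{proof}
The mean value $\bar v$ of $v$ satisfies $\bar v\io\theta=\io\theta v-\io\theta(v-\bar v)$, and $\|v-\bar v\|\le c\|\nabla v\|$ by the Poincar\'e-Wirtinger inequality.
\end{proof}

By \eqref{basic}, the lemma applies to every $\theta^n$ with the same $R$. Moreover, $\io\theta^nw^n=\io((u^n)^3-u^{n-1})$ is bounded. Choosing $v=w^n$ and $v=1/\theta^n$, we obtain
\begin{equation}\label{wV}
\|w_\tau\|_{L^2(V)}+\|1/\theta_\tau\|_{L^2(V)}\le c .
\end{equation}

\subsection{Key estimate}

Let $G(s)=\int_s^1g(r)\,{\rm d}r$. Since $g$ is decreasing, $G$ is convex, and
\begin{equation}\label{G}
-g(1)s\le G(s)\le c/s\qquad\text{for all }s>0 .
\end{equation}
Set $\Phi^n=\frac12\theta^n(w^n)^2+G(\theta^n)$. We have $\delta G(\theta^n)\le-g(\theta^n)\delta\theta^n$ and, by direct expansion,
\[
\delta\Big(\frac{\theta^n(w^n)^2}2\Big)=w^n\delta(\theta^nw^n)-\frac{(w^n)^2}2\delta\theta^n-\frac{\theta^{n-1}(w^n-w^{n-1})^2}{2\tau}.
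\]
Hence $\delta\Phi^n\le w^n\delta(\theta^nw^n)-p^n\delta\theta^n$. We estimate the integrals of these two terms.

Testing \eqref{dent} by $p^n$ gives
\[
\io p^n\delta\theta^n=\|\nabla p^n\|^2+\io p^n\sigma^n\ge\io p^n\sigma^n .
\]
Next, we take the difference quotient of \eqref{d2} and test it by $w^n$. For $n=1$ this produces an error of at most $\|w^1\|_V$, by \eqref{res}. Since $\io\nabla\delta u^n\cdot\nabla w^n=-\|\delta u^n\|^2$ by \eqref{d1}, we get
\begin{align*}
\io w^n\delta(\theta^nw^n)+\|\delta u^n\|^2
&\le\io\Big(\frac32\big((u^n)^2+(u^{n-1})^2\big)|\delta u^n|+|\delta u^{n-1}|\Big)|w^n|+\|w^n\|_V\\
&\le c\big(\|\delta u^n\|+\|\delta u^{n-1}\|+1\big)\|w^n\|_V,
\end{align*}
where we used \eqref{basic} and H\"older's inequality with exponents $3,2,6$. By Young's inequality, we conclude that
\[
\delta\io\Phi^n+\io p^n\sigma^n+\frac34\|\delta u^n\|^2\le\frac14\|\delta u^{n-1}\|^2+c\big(1+\|w^n\|_V^2\big).
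\]
Now multiply by $\tau$ and sum over $n$, recalling that $\delta u^0=0$. The last term is controlled by \eqref{wV}. Furthermore, $\io\Phi^0\le c$ by \eqref{data}, \eqref{w0} and \eqref{G}, while $\io G(\theta^n)\ge-c$ by \eqref{basic} and \eqref{G}. Therefore
\begin{equation}\label{key}
\max_n\io\theta^n(w^n)^2+\|\delta u_\tau\|_{L^2(H)}^2+\iq p_\tau\sigma_\tau\le c .
\end{equation}

\subsection{Consequences}

\paragraph{Estimates for $w$.} We have $\Delta w_\tau=\delta u_\tau$ and $|\nabla w_\tau^2|^2\le8p_\tau\sigma_\tau$. Thus \eqref{wV}, \eqref{key}, elliptic regularity and Lemma~\ref{poi} with $v=(w^n)^2$ yield
\begin{equation}\label{w2}
\|w_\tau\|_{L^2(W)}+\|w_\tau^2\|_{L^2(V)}\le c .
\end{equation}
The Gagliardo-Nirenberg inequality $\|v\|_\infty^3\le c\|v\|_W\|v\|_{12}^2=c\|v\|_W\|v^2\|_6$ then gives
\begin{equation}\label{w3}
\|w_\tau\|_{L^3(L^\infty(\Omega))}\le c .
\end{equation}

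\paragraph{Estimates for $u$.} By \eqref{basic} and \eqref{w3}, $\theta_\tau w_\tau$ is bounded in $L^3(H)$. Writing it as $\theta_\tau^{1/2}(\theta_\tau^{1/2}w_\tau)$, we see from \eqref{key} that it is also bounded in $L^\infty(L^{4/3}(\Omega))$. Elliptic regularity in \eqref{d2} shows that
\begin{equation}\label{u2}
\|u_\tau\|_{L^3(W)}+\|u_\tau\|_{L^\infty(W^{2,4/3}(\Omega))}\le c .
\end{equation}

\paragraph{Estimates for $\theta$.} Let $a\in\{1,\,2,\,2-\beta,\,1-\frac\beta2\}$. Then $-2\le2-2a\le\beta$, so that
\[
|\nabla\theta_\tau^{-a}|^2=a^2\theta_\tau^{2-2a}\Big|\nabla\frac1{\theta_\tau}\Big|^2\le4\big(\theta_\tau^{-2}+\theta_\tau^\beta\big)\Big|\nabla\frac1{\theta_\tau}\Big|^2\le c(1+p_\tau)\sigma_\tau .
\]
Also, $\io\theta_\tau\theta_\tau^{-a}\le\io(\theta_\tau+1/\theta_\tau)$ is bounded in $L^2(0,T)$. Hence Lemma~\ref{poi} gives
\begin{equation}\label{pow}
\|\theta_\tau^{-a}\|_{L^2(V)}\le c\qquad\text{for }a\in\{1,\,2,\,2-\beta,\,1-\tfrac\beta2\}.
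\end{equation}
In particular $p_\tau$ is bounded in $L^2(V)$. Since $W\subset L^\infty(\Omega)$, equation \eqref{dent} implies
\begin{equation}\label{tht}
\|\delta\theta_\tau\|_{L^1(W')}\le c .
\end{equation}

\section{Passage to the limit}\label{sec:lim}

We now let $\tau\to0$, extracting subsequences without relabelling them. Two facts on step functions will be used. The first is the discrete Aubin-Lions lemma of Dreher and J\"ungel \cite[Thm.~1]{DJ}: \emph{if $X\subset B\subset Y$ are Banach spaces, the first embedding being compact and the second continuous, and if $\|z_\tau\|_{L^2(X)}+\|\delta z_\tau\|_{L^1(\tau,T;Y)}\le c$, then $\{z_\tau\}$ is relatively compact in $L^2(B)$.} The second is summation by parts: if $\|z^n\|_1\le c$ for $0\le n\le N$ and $\xi\in C^\infty(\bar\Omega\times[0,T])$, then
\begin{equation}\label{sbp}
\iq\delta z_\tau\,\xi=\io z^N\xi(T)-\io z^0\xi(0)-\iq z_\tau\xi_t+O(\tau).
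\end{equation}

\subsection{Strong convergence}

We apply the Aubin-Lions lemma to $u_\tau$ with $W\subset V\subset H$, using \eqref{key} and \eqref{u2}, and to $\theta_\tau$ with $H\subset V'\subset W'$, using \eqref{basic} and \eqref{tht}. We obtain
\[
u_\tau\to u\ \text{ in }L^2(V),\qquad\theta_\tau\to\theta\ \text{ in }L^2(V').
\]
Since $f:V\to H$ is Lipschitz on bounded sets, $\theta_\tau w_\tau=-\Delta u_\tau+f(u_\tau)+\tau\delta u_\tau$ converges in $L^2(V')$ to $-\Delta u+f(u)$.

For two time steps $\tau$ and $h$, we have the pointwise identities
\begin{align}
\frac{(\theta_\tau-\theta_h)^2}{\theta_\tau\theta_h}&=(\theta_\tau-\theta_h)\Big(\frac1{\theta_h}-\frac1{\theta_\tau}\Big),\label{id1}\\
(\theta_\tau+\theta_h)(w_\tau-w_h)^2&=2(\theta_\tau w_\tau-\theta_hw_h)(w_\tau-w_h)-(\theta_\tau-\theta_h)(w_\tau^2-w_h^2).\label{id2}
\end{align}
In each product on the right, the first factor tends to zero in $L^2(V')$ as $\tau,h\to0$, and the second is bounded in $L^2(V)$ by \eqref{wV} and \eqref{w2}. So the integrals of the left hand sides over $\Omega_T$ tend to zero. By the Cauchy-Schwarz inequality,
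\begin{align*}
\|\theta_\tau-\theta_h\|_{L^1(\Omega_T)}^2&\le\Big(\iq\theta_\tau\theta_h\Big)\iq\frac{(\theta_\tau-\theta_h)^2}{\theta_\tau\theta_h}\to0,\\
\|w_\tau-w_h\|_{L^1(\Omega_T)}^2&\le\Big(\iq\frac1{\theta_\tau}\Big)\iq\theta_\tau(w_\tau-w_h)^2\to0 .
\end{align*}
Thus, for some function $w$,
\begin{equation}\label{ae}
\theta_\tau\to\theta,\quad w_\tau\to w\qquad\text{in }L^1(\Omega_T)\text{ and a.e.\ in }\Omega_T,
\end{equation}
and $\theta>0$ a.e.\ by \eqref{wV} and Fatou's lemma. The pointwise convergence identifies the weak limits in \eqref{w2} and \eqref{pow}:
\begin{equation}\label{weak}
w_\tau\rightharpoonup w\ \text{ in }L^2(W),\qquad w_\tau^2\rightharpoonup w^2,\quad\theta_\tau^{-a}\rightharpoonup\theta^{-a}\ \text{ in }L^2(V).
\end{equation}
The chain rule $\nabla\theta^{-a}=a\theta^{1-a}\nabla\frac1\theta$ holds a.e.\ for the limit too, as one sees by truncating $1/\theta$ between $1/j$ and $j$, for $j\in\mathbb N$.

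\subsection{Limit of the Cahn-Hilliard system and of the entropy balance}

\begin{proof}[Proof of Theorem~\ref{th1}]
Set $\chi=w-\lambda$. By \eqref{d1} and \eqref{w2}, we have $u_\tau(t)=u^0+\int_0^t\Delta w_\tau+O(\tau^{1/2})$ in $H$. Hence $u(t)=u_0+\int_0^t\Delta w$, which gives $u\in H^1(0,T;H)$, $u(0)=u_0$ and \eqref{eq1}. The functions $\theta_\tau w_\tau$ are bounded in $L^3(H)$ and converge a.e.\ to $\theta w$, so $\theta w=-\Delta u+f(u)$, which is \eqref{eq2}. The rest of \eqref{class}, including the boundary conditions, follows from \eqref{basic}, \eqref{u2}, \eqref{weak} and $|\log\theta|\le\theta+1/\theta$.

Now let $\zeta$ be as in \eqref{entr}. Test \eqref{dent} by $\zeta$, drop the last term of $\sigma_\tau$, which is nonnegative, and use \eqref{sbp}:
\begin{multline*}
\iq\Big(|\nabla w_\tau|^2+k_0|\nabla\theta_\tau^{-1}|^2+\frac{4k_1}{(2-\beta)^2}|\nabla\theta_\tau^{\beta/2-1}|^2\Big)\zeta\\
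\le-\iq\theta_\tau\zeta_t-\iq\nabla p_\tau\cdot\nabla\zeta-\io\theta^0\zeta(0)+O(\tau).
\end{multline*}
By \eqref{ae} and \eqref{weak} the right hand side converges. On the left we use the weak lower semicontinuity of $v\mapsto\iq|v|^2\zeta$ in $L^2(\Omega_T)$. In view of the chain rule, the resulting inequality is \eqref{entr}.
\end{proof}

\subsection{Limit of the heat equation for $\beta\in(\frac53,2)$}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\psi:[0,\infty)\to[-1,1]$ be smooth and nondecreasing, and let $\Psi(s)=\int_0^sr\psi(r)\,{\rm d}r$. Then $|\Psi|\le Q$ and $\delta\Psi(\theta^n)\le\psi(\theta^n)\delta Q(\theta^n)$. Testing \eqref{d3} by $\psi(\theta^n)$ and summing, we find
\begin{equation}\label{ren}
\io\Psi(\theta^n)+\int_0^{n\tau}\!\!\io\psi'(\theta_\tau)K'(\theta_\tau)|\nabla\theta_\tau|^2\le\io\Psi(\theta^0)+\iq|\psi(\theta_\tau)|\,|\theta_\tau w_\tau\Delta w_\tau| .
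\end{equation}
The right hand side is bounded, because $\theta_\tau w_\tau$ and $\Delta w_\tau$ are bounded in $L^2(H)$.

\smallskip
\noindent\emph{Higher integrability.} Take $\psi(s)=-(1+s)^{-\epsilon}$ with $0<\epsilon<\beta-1$, and put $\gamma=\beta-1-\epsilon$. Since $K'(s)\ge k_1(1+s)^{\beta-2}$, we have $\psi'(s)K'(s)\ge\epsilon k_1(1+s)^{\gamma-2}$. So \eqref{ren} and \eqref{basic} bound $(1+\theta_\tau)^{\gamma/2}$ in $L^2(V)$. By H\"older's inequality,
\[
\iq(1+\theta_\tau)^{\gamma+4/3}\le\int_0^T\|(1+\theta_\tau)^{\gamma/2}\|_6^2\,\|1+\theta_\tau\|^{4/3}\le c(\epsilon).
\]
As $\gamma+\frac43=\beta+\frac13-\epsilon$, this proves the stated integrability of $\theta$.

\smallskip
\noindent\emph{The nonlinear terms.} For $\beta>\frac53$ and small $\epsilon$ the last exponent exceeds $2$. Hence \eqref{ae} gives $\theta_\tau\to\theta$ in $L^2(\Omega_T)$, and then in $L^6(H)$ by \eqref{basic}. Similarly, $w_\tau\to w$ in $L^2(H)$ by \eqref{w3}, and then in $L^2(L^\infty(\Omega))$ by \eqref{w2} and the inequality $\|v\|_\infty\le c\|v\|^{1/4}\|v\|_W^{3/4}$. Consequently
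\begin{multline*}
\|\theta_\tau w_\tau-\theta w\|_{L^2(H)}\le\|\theta_\tau-\theta\|_{L^6(H)}\|w_\tau\|_{L^3(L^\infty(\Omega))}\\
+\|\theta\|_{L^\infty(H)}\|w_\tau-w\|_{L^2(L^\infty(\Omega))}\to0 .
\end{multline*}
Together with \eqref{weak}, this shows that, weakly in $L^1(\Omega_T)$,
\begin{equation}\label{flux}
\theta_\tau w_\tau\Delta w_\tau\rightharpoonup\theta w\Delta w,\qquad-\nabla K(\theta_\tau)=\theta_\tau\nabla g(\theta_\tau)\rightharpoonup k(\theta)\nabla\frac1\theta .
\end{equation}
In particular, both sequences are equi-integrable, by the Dunford-Pettis theorem.

\smallskip
\noindent\emph{Values at fixed times.} Take now $\psi=0$ on $[0,L]$ and $\psi=1$ on $[2L,\infty)$. Then $\Psi\ge0$ and $\Psi(s)\ge s^2/4$ for $s\ge3L$, so \eqref{ren} yields
\[
\frac14\int_{\{\theta^n\ge3L\}}(\theta^n)^2\le\int_{\{\theta_0>L\}}Q(\theta_0)+\iint_{\{\theta_\tau>L\}}|\theta_\tau w_\tau\Delta w_\tau| .
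\]
The set $\{\theta_\tau>L\}$ has measure at most $cL^{-2}$, so the right hand side vanishes as $L\to\infty$, uniformly in $\tau$. Hence all the functions $Q(\theta_\tau(t))$ lie in one weakly compact subset of $L^1(\Omega)$. For $v\in C^1(\bar\Omega)$ and $t\in((n-1)\tau,n\tau]$, equation \eqref{d3} gives
\[
\io Q(\theta_\tau(t))v=\io Q(\theta^0)v-\int_0^{n\tau}\!\!\io\big(\nabla K(\theta_\tau)\cdot\nabla v+\theta_\tau w_\tau\Delta w_\tau\,v\big).
\]
By \eqref{flux} and equi-integrability, this converges for every $t$ to a continuous function of $t$. Therefore $Q(\theta_\tau(t))$ has a nonnegative weak limit in $L^1(\Omega)$ for every $t\in(0,T]$. The limit is weakly continuous in $t$, tends weakly to $Q(\theta_0)$ as $t\to0$, and equals $Q(\theta(t))$ for a.e.\ $t$ by \eqref{ae}. We modify $\theta$ on a null set of times so that $\theta(0)=\theta_0$ and this equality holds for all $t$. In particular, $Q(\theta^N)\rightharpoonup Q(\theta(T))$ in $L^1(\Omega)$.

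Finally, test \eqref{d3} by $\xi$ and apply \eqref{sbp} to $z^n=Q(\theta^n)$. Each term converges by what we have just proved, and the limit is \eqref{heat}.
\end{proof}

\section{Solvability of the approximate problem}\label{sec:step}

We use the following consequence of the homotopy invariance and of the index formula for the Leray-Schauder degree (see \cite{LS} or \cite[Ch.~2]{De}).

\begin{teor}[Leray-Schauder]\label{LSth}
Let $\mathcal O$ be a bounded open subset of a Banach space $X$. Let $(s,U)\mapsto\mathcal T_s(U)$ be a continuous map from $[0,1]\times\bar{\mathcal O}$ to $X$ with relatively compact range, such that no $\mathcal T_s$ has a fixed point on $\partial\mathcal O$. Assume that $\mathcal T_0$ has exactly one fixed point $U_0$, that it is Fr\'echet differentiable there, and that $I-\mathcal T_0'(U_0)$ is injective. Then $\mathcal T_1$ has a fixed point.
\end{teor}

\begin{proof}[Proof of Proposition~\ref{step}]
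We deform the data to constants. For $s\in[0,1]$, set $u_s=su^{n-1}$ and $\theta_s=s\theta^{n-1}+1-s$, and consider one step of the scheme starting from $(u_s,\theta_s)$:
\begin{equation}\label{hom}
\begin{gathered}
\tau\Delta w=u-u_s,\qquad\Delta u=u^3-u_s-\theta w,\\
\tau\Delta K(\theta)=\frac12(\theta^2-\theta_s^2)+\theta w(u-u_s).
\end{gathered}
\end{equation}

\noindent\emph{Bounds.} Let $(u,w,\theta)\in W^3$ be any solution with $\min\theta>0$. The bounds in this proof may depend on $\tau$, $u^{n-1}$ and $\theta^{n-1}$, but not on $s$ or on the solution. Relations \eqref{den} and \eqref{dmass} were derived from a single step, so they apply. They bound $\|u\|_V$, $\|\theta\|$ and $\|\nabla w\|$, and give $\io\theta\ge\io\theta_s\ge\kappa|\Omega|$ for some $\kappa>0$. As in \eqref{wV}, Lemma~\ref{poi} bounds $w$ in $V$. Elliptic regularity in the first two equations then bounds first $w$ and next $u$ in $W$, hence in $C(\bar\Omega)$.

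The right hand side of the third equation is positive wherever
\[
\theta>L:=\|\theta_s\|_\infty+2\|w(u-u_s)\|_\infty .
\]
Testing by $(\theta-L)^+$ thus gives $\theta\le L$. It follows that $\Delta K(\theta)$ is bounded in $H$, so that $K(\theta)$ minus its mean value is bounded in $W\subset C(\bar\Omega)$. Since $\max\theta\ge\kappa$, we get $\min K(\theta)\ge K(\kappa)-c$. As $K(r)\to-\infty$ for $r\to0$, this bounds $\theta$ away from zero. To summarize, there is $R>1$ such that all solutions satisfy
\begin{equation}\label{box}
|u|<R,\qquad|w|<R,\qquad1/R<\theta<R\qquad\text{in }\bar\Omega .
\end{equation}

\noindent\emph{Fixed point form.} Take $U=(u,w,v)\in X=C(\bar\Omega)^3$ as the unknown, where $v=K(\theta)$, and let $\mathcal O\subset X$ be the bounded open set defined by \eqref{box}. System \eqref{hom} has the form $-\Delta U=\mathcal N_s(U)$, where $\mathcal N_s(U)$ is a smooth pointwise function of $U$, $u_s$ and $\theta_s$. Hence $\mathcal N:[0,1]\times\bar{\mathcal O}\to H^3$ is bounded, continuous, and differentiable in $U$. Since $(I-\Delta)^{-1}$ maps $H$ continuously into $W$, the map
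\[
\mathcal T_s(U)=(I-\Delta)^{-1}\big(U+\mathcal N_s(U)\big)
\]
is continuous with relatively compact range in $X$. Its fixed points correspond to the solutions of \eqref{hom}, and none of them lies on $\partial\mathcal O$, by \eqref{box}.

\smallskip
\noindent\emph{The case $s=0$.} Here $u_s=0$ and $\theta_s=1$. We integrate the third equation, and use the second one and $\io\theta\ge|\Omega|$. This gives
\[
0=\io\Big(\frac{\theta^2-1}2+|\nabla u|^2+u^4\Big)\ge\io\Big(\frac{(\theta-1)^2}2+|\nabla u|^2+u^4\Big).
\]
So $(u,w,\theta)=(0,0,1)$, that is $U=0$, is the unique solution. An element $(u,w,v)$ of the kernel of $I-\mathcal T_0'(0)$ belongs to $W^3$ and solves
\[
\tau\Delta w=u,\qquad\Delta u=-w,\qquad\tau K'(1)\Delta v=v .
\]
The last equation gives $v=0$. The first two give $\|w\|^2=-\io u\Delta w=-\|u\|^2/\tau$, whence $u=w=0$. Theorem~\ref{LSth} now provides a solution of \eqref{hom} for $s=1$, as required.
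\end{proof}

\end{document}
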